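\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\uto}{\rightrightarrows}

\title{\Large Short proofs of the path-properties of the\\
  tree-valued Fleming--Viot process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Depperschmidt, Greven and Pfaffelhuber (2013) described the tree-valued
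  Fleming--Viot process near its leaves, simultaneously at all positive times.
  There are about $2/\ve$ families of radius $\ve$, their squared masses obey a
  law of large numbers, the sampling measure has no atoms, and every individual
  has a single type. We give short proofs of these statements for arbitrary
  initial state, mutation and selection. The number of families is controlled by
  a one-sided Lipschitz bound. The rest follows from one lemma on mean reversion
  and the Cauchy--Schwarz inequality. No computer algebra and no approximation by
  finite populations is needed.

  The argument also gives almost sure convergence where convergence in
  probability was known, and shows that the family sizes are asymptotically
  exponential at all times, as those authors conjectured. Finally we recover
  their two Brownian limits, one of them with a corrected constant.
\end{abstract}

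\section{Introduction and background}

At a small depth $\ve$, Kingman's coalescent \cite{Kin82} consists of about
$2/\ve$ families, whose masses are approximately exponential with mean $\ve/2$;
see \cite[Section~4.2]{Ald99} and \cite{Ev00}. It is the genealogy of a large
neutral population at one instant. The evolution of this genealogy is the
tree-valued Fleming--Viot process, constructed in \cite{GPW13} and, with mutation
and selection, in \cite{DGP12}. One may then ask whether there are exceptional
times at which the top of the tree looks different.

Depperschmidt, Greven and Pfaffelhuber \cite{DGP13} answered this with four
statements that hold for all positive times at once. They concern the number of
families (Theorem~1), the sizes of the families (Theorem~3), the absence of atoms
(Theorem~5) and the existence of a mark function (Theorem~6). Their Theorems~2
and~4 describe fluctuations. The proof of Theorem~1 uses eighth moments and a
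grid of times. The proofs of Theorems~3, 4 and~6 rest on the action of the
generator on 36 polynomials, evaluated by computer algebra.

Kliem and L\"ohr \cite{KL15} showed that the criterion for mark functions used in
\cite{DGP13} is false in general. They proved Theorem~6 by developing criteria
for limits of marked spaces and checking them for Moran models. Gufler
\cite{Guf18} built the neutral process pathwise from the lookdown model, which
gives another route to the absence of atoms.

\medskip\noindent\textbf{Goals:} Our main aim is a short proof of the four path
properties. We keep the numbering of \cite{DGP13}, and we include the two
fluctuation results, on which nothing else depends. Theorem~\ref{T1} comes with a
rate and Theorem~\ref{T3} holds almost surely. Corollary~\ref{C} settles the
conjecture on family sizes made in \cite[Section~3.2]{DGP13}.

\medskip\noindent\textbf{Methods:} There are three observations.
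\begin{enumerate}
\item The depth at which the population has $n$ ancestors grows at most at unit
  speed. A deviation at one time therefore persists over an interval, and
  Fubini's theorem rules it out.
\item The Laplace transform at $\lambda$ of the diameter of a sample solves a
  linear equation with a restoring drift of order $\lambda$. The drift damps the
  noise so strongly that a crude bound on the quadratic variation suffices. No
  moment has to be known exactly.
\item If the number of $\ve$-balls is known, the Cauchy--Schwarz inequality turns
  information on the types of close pairs into a mark function.
\end{enumerate}
The unit speed bound, the use of Laplace transforms and the idea of comparing the
types of close pairs come from \cite{DGP13}. The passage from an exceptional time
to an exceptional interval is familiar from dynamical percolation \cite{HPS97}.
Damping by a large drift is also a classical device; see \cite{Kat91}.

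\medskip\noindent\textbf{Outline:} Section~\ref{S:process} recalls the process
and Section~\ref{S:results} states the results. Theorems~\ref{T1} and~\ref{T2}
are proved in Section~\ref{S:number}. Section~\ref{S:prep} contains the lemma on
mean reversion, from which Sections~\ref{S:sizes} and~\ref{S:marks} derive the
other results.

\section{The tree-valued Fleming--Viot process}
\label{S:process}

\subsection{The state space: marked ultrametric measure spaces}

Fix a compact metric space $(A,d_A)$ of types, with $d_A\le1$ without loss of
generality. A state is the isomorphism class of a triple $(U,r,\mu)$, where
$(U,r)$ is a complete separable ultrametric space and $\mu$ is a probability
measure on $U\times A$. We always take $U$ to be the support of the marginal
$\nu:=\mu(\cdot\times A)$. The closed balls of radius $\ve>0$ then partition $U$
into sets of positive mass, which we call \emph{families}.

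\begin{definition}[Polynomials]
  Sample $(u_1,a_1),\dots,(u_n,a_n)$ independently from $\mu$ and put
  $r_{ij}:=r(u_i,u_j)$. For a bounded measurable function $\phi$ of
  $(r_{ij})_{i<j}$ and $(a_i)$, the mean
  $\Phi:=\langle\mu^{\otimes n},\phi\rangle$ is called a \emph{polynomial}.
  We call $\phi$ \emph{admissible} if it is continuous and its derivative
  $\partial\phi$ in the direction $(1,\dots,1)$ of the distance variables exists
  and is bounded and continuous.
\end{definition}

The state space carries the marked Gromov-weak topology \cite{DGP11}, in which
polynomials with continuous $\phi$ are continuous. Our basic example is
\begin{equation}\label{eq:Psi}
  \Psi_{n,\lambda}:=\langle\mu^{\otimes n},e^{-\lambda\Delta_n}\rangle,
  \qquad \Delta_n:=\max_{i,j\le n}r_{ij}.
\end{equation}
The test function is admissible, and $\Psi_{1,\lambda}=1$. In \cite{DGP13},
$\Psi_{2,\lambda}$ is written $\Psi^{12}_\lambda$.

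\subsection{The martingale problem and its dual}

Let $\theta_{k,l}$ replace the $l$th sampled individual by a copy of the $k$th.
Let $\beta_k$ apply a Markov kernel $\beta$ on $A$ to the $k$th type, and let
$\vartheta\ge0$ be the mutation rate. The neutral generator is
\begin{equation}\label{eq:gen}
  \Omega\Phi=\Big\langle\mu^{\otimes n},\ \partial\phi
  +\frac12\sum_{k\ne l}(\phi\circ\theta_{k,l}-\phi)
  +\vartheta\sum_k(\beta_k\phi-\phi)\Big\rangle .
\end{equation}
Selection of intensity $\alpha\ge0$ adds the term
$\alpha\sum_{k\le n}\langle\mu^{\otimes(n+2)},
\phi\cdot(\chi_{k,n+1}-\chi_{n+1,n+2})\rangle$. Here
$\chi_{k,l}=\chi(a_k,a_l,r_{kl})$ for a continuous $[0,1]$-valued fitness
function $\chi$, symmetric in the types and continuously differentiable in the
distance. As in \cite{DGP13}, distances grow at speed~1; in \cite{GPW13,DGP12}
they are twice as large.

We use three facts from the construction of the process. The first two are
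Theorems~1 and~2 of \cite{DGP12}, and the third is the duality of
\cite[Section~4]{GPW13}.

\begin{proposition}[Construction, Girsanov transform and duality]\label{P:facts}
  \mbox{}
  \begin{enumerate}
  \item For every initial law, the martingale problem for this generator, on
    polynomials whose test functions are $C^1_b$ in the distances, is well-posed.
    Its solution $X_t=(U_t,r_t,\mu_t)$, $t\ge0$, is a Markov process with
    continuous paths. We denote its filtration by $(\F_t)$.
  \item On every bounded time interval, the law of the process is absolutely
    continuous with respect to the law for $\alpha=0$.
  \item Let $\alpha=0$ and $s\le t$. Given $\F_s$, the distances in an i.i.d.\
    sample from $X_t$ have the following law. Run Kingman's coalescent on the
    sample for time $t-s$, and give each remaining block an independent point of
    $U_s$ with law $\nu_s$. Two individuals that merged at time $v\le t-s$ have
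    distance $v$. Any other two have distance $t-s$ plus the $r_s$-distance of
    their points.
  \end{enumerate}
\end{proposition}

Smoothing an admissible $\phi$ by convolution in the distances gives $C_b^1$
functions for which $\Phi$ and $\Omega\Phi$ converge boundedly and pointwise.
Hence, for $\alpha=0$ and every admissible $\phi$,
\begin{equation}\label{eq:M}
  M^\Phi_t:=\Phi(X_t)-\Phi(X_0)-\int_0^t\Omega\Phi(X_s)\,ds
\end{equation}
is a continuous martingale.

\section{Results}
\label{S:results}

\subsection{The Kingman coalescent near the leaves}

Let $N_\ve$ be the number of blocks at time $\ve$ in Kingman's coalescent on
$\mathbb N$, and let $T_n$ be the first time with at most $n$ blocks. Then
\begin{equation}\label{eq:Tn}
  \{N_\ve\le n\}=\{T_n\le\ve\},\qquad T_n=\sum_{k>n}S_k\Big/\binom k2,
\end{equation}
where the $S_k$ are independent standard exponential variables. Two further known
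facts are needed for Theorem~\ref{T2} only.

\begin{proposition}[Block frequencies and block counts]\label{P:King}\mbox{}
  \begin{enumerate}
  \item \textup{\cite{Kin82}} Given $(N_s)_{s>0}$, the block frequencies at time
    $\ve$, in random order, are uniformly distributed on the simplex with $N_\ve$
    coordinates.
  \item \textup{\cite[Section~4.4]{PWW11}} As $\ve\to0$, the variables
    $\sqrt\ve\,(N_{x\ve}-2/(x\ve))$, $x>0$, converge in finite-dimensional
    distributions to centred Gaussian variables $Z_x$. These have variance
    $2/(3x)$, and the correlation of $Z_x$ and $Z_y$ is $(x/y)^{3/2}$ for
    $x\le y$.
  \end{enumerate}
\end{proposition}

\subsection{Path properties: number and sizes of the families}

Let $N^t_\ve$ be the number of families of radius $\ve$ in $X_t$, that is, the
number of $\ve$-balls needed to cover $U_t$. Let $F^t_i(\ve)$ be their masses.
The initial law and the mutation mechanism are arbitrary throughout, and so is
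$\alpha\ge0$ unless stated otherwise.

\begin{theorem}[Number of families along paths]\label{T1}
  Almost surely, for every compact $I\subset(0,\infty)$,
  \[
    \sup_{t\in I}|\ve N^t_\ve-2|=O\big(\sqrt\ve\,\log(1/\ve)\big)
    \qquad\text{as }\ve\to0.
  \]
  In particular, almost surely $\ve N_\ve^t\to2$ for all $t>0$.
\end{theorem}

\begin{theorem}[Fluctuations of the number of families]\label{T2}
  Let $\alpha=0$ and $t_0>0$. As $\ve\to0$, the processes
  \[
    B_\ve(t):=\sqrt3\int_{t_0}^{t_0+t}\big(N^s_\ve-\E[N_\ve]\big)\,ds,
    \qquad t\ge0,
  \]
  converge in law in $C([0,\infty))$ to standard Brownian motion.
\end{theorem}

The constant in \cite{DGP13} is $\sqrt{3/2}$. Remark~\ref{R:const} explains the
difference.

\begin{notation}[Convergence along paths]
  For functions $Y_\lambda$ on the state space and $y\in\mathbb R$, write
  $Y_\lambda\uto y$ if, almost surely, $Y_\lambda(X_t)\to y$ as
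  $\lambda\to\infty$, uniformly for $t$ in compact subsets of $(0,\infty)$.
\end{notation}

\begin{theorem}[Small ball probabilities along paths]\label{T3}
  For every $n\ge2$,
  \[
    \lambda^{n-1}\Psi_{n,\lambda}\uto c_n:=\prod_{k=2}^n\binom k2
    =\frac{n!\,(n-1)!}{2^{n-1}}.
  \]
  In particular, $(\lambda+1)\Psi_{2,\lambda}\uto1$.
\end{theorem}

Theorem~3 of \cite{DGP13} is the last assertion, with convergence in probability
in place of almost sure convergence.

\begin{corollary}[Exponential family sizes along paths]\label{C}
  Almost surely, as $\ve\to0$ and uniformly for $t$ in compact subsets of
  $(0,\infty)$, we have $\ve^{1-n}\sum_iF^t_i(\ve)^n\to n!/2^{n-1}$ for every
  $n\ge1$, and
  \[
    \sup_{x\ge0}\Big|\frac\ve2\,\#\{i:F^t_i(\ve)<\ve x\}-(1-e^{-2x})\Big|\to0 .
  \]
\end{corollary}

\begin{theorem}[Fluctuations of the small ball probabilities]\label{T4}
  Let $\alpha=0$ and $t_0>0$. As $\lambda\to\infty$, the processes
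  \[
    W_\lambda(t):=\lambda\int_{t_0}^{t_0+t}
    \big((\lambda+1)\Psi_{2,\lambda}(X_s)-1\big)\,ds,\qquad t\ge0,
  \]
  converge in law in $C([0,\infty))$ to standard Brownian motion.
\end{theorem}

\begin{remark}[Start in equilibrium]
  For a stationary process, a time shift allows $t_0=0$ in Theorems~\ref{T2}
  and~\ref{T4}, which is their setting in \cite{DGP13}. Likewise, the compact
  sets of times in the other statements may then contain $0$.
\end{remark}

\subsection{Path properties: atoms and mark functions}

A state $(U,r,\mu)$ \emph{admits a mark function} if there is a measurable
$\kappa:U\to A$ with $\kappa(u)=a$ for $\mu$-almost all $(u,a)$.

\begin{theorem}[No atoms]\label{T5}
  Almost surely, for all $t>0$, neither $\nu_t$ nor $\mu_t$ has an atom.
\end{theorem}

\begin{theorem}[Mark functions]\label{T6}
  Almost surely, for all $t>0$, the state $X_t$ admits a mark function.
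\end{theorem}

\subsection{Strategy of proofs}

Each almost sure statement above is a countable intersection of statements about
bounded time intervals. By Proposition~\ref{P:facts}.2, \emph{we may and do
assume $\alpha=0$ from now on}. It is enough to prove uniformity on
$I=[2t_0,t_1]$ for fixed $0<2t_0<t_1$. Constants $C$ may depend on $t_0$, $t_1$
and the degree of the polynomial at hand, but never on $\ve$ or $\lambda$.

Theorem~\ref{T1} uses \eqref{eq:Tn} and duality. Theorems~\ref{T3}, \ref{T4}
and~\ref{T6} are three applications of Lemma~\ref{L:key}, and Theorem~\ref{T5} is
immediate from Theorem~\ref{T3}. A reader interested only in the four path
properties can skip Sections~\ref{ss:T2}, \ref{ss:C} and~\ref{ss:T4}.

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}
\label{S:number}

\subsection{Preparation: the depth of $n$ ancestors}

Put
\[
  T^t_n:=\sup_{u_0,\dots,u_n\in U_t}\ \min_{i<j}r_t(u_i,u_j),
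  \qquad\text{so that}\qquad \{N^t_\ve\le n\}=\{T^t_n\le\ve\}.
\]
An infinite i.i.d.\ sample meets every family. So duality shows that $N^t_\ve$
has the law of $N_\ve$ for $\ve<t$. Hence $T^t_n\wedge t_0$ has the law of
$T_n\wedge t_0$ for $t\ge t_0$.

The first lemma is a standard Chernoff bound; compare \cite{DPS15}.

\begin{lemma}[Exponential moment]\label{L:exp}
  For $n\ge16$ we have $\E[\exp(n^{3/2}|T_n-2/n|)]\le2e^4$.
\end{lemma}

\begin{proof}
  Write $n^{3/2}(T_n-2/n)=\sum_{k>n}x_k(S_k-1)$ with $x_k=n^{3/2}/\binom k2$.
  Then $x_k\le2/\sqrt n\le\frac12$ and $\sum_{k>n}x_k=2\sqrt n$, so
  $\sum_{k>n}x_k^2\le4$. Now use $\E[e^{x(S_k-1)}]=e^{-x}/(1-x)\le e^{x^2}$, valid
  for $|x|\le\frac12$, with $x=\pm x_k$.
\end{proof}

The second lemma is evident in finite populations, and \cite{DGP13} uses it on
that ground. Here is a direct proof for the limit process.

\begin{lemma}[Unit speed]\label{L:speed}
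  Almost surely, $T^t_n\le T^s_n+(t-s)$ for all $n$ and all $0\le s\le t$.
\end{lemma}

\begin{proof}
  Let $g(x):=(x\vee0)\wedge1$. For rational $q$ and $t\ge q\vee0$, put
  \[
    H_t:=\big\langle\mu_t^{\otimes(n+1)},\,
    g\big(\min_{i<j}r_{ij}-(t-q)\big)\big\rangle .
  \]
  This process is continuous, and $H_t=0$ if and only if $T_n^t\le t-q$. In the
  duality between times $s$ and $t$, any merger makes the integrand vanish.
  Without a merger, all distances are shifted by $t-s$. So
  $e^{\binom{n+1}2t}H_t$ is a nonnegative martingale, and it stays at zero once it
  gets there. Thus, almost surely, $T^s_n\le s-q$ implies $T^t_n\le t-q$ for all
  rational $q$ and all $s\le t$. If $T_n^s<\infty$, let $q\uparrow s-T^s_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Let $n$ be large, and put $\eta:=n^{-3/2}\le t_0$ and
$Y_t:=T^t_n\wedge t_0-2/n$. By Lemma~\ref{L:speed}, $Y_t-t$ is nonincreasing. So
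$|Y|\ge|Y_t|-\eta$ on $[t-\eta,t]$ if $Y_t\ge0$, and on $[t,t+\eta]$ if $Y_t<0$.
Therefore
\[
  \sup_{t\in I}e^{|Y_t|/\eta}\le\frac e\eta\,J_n,\qquad
  J_n:=\int_{t_0}^{t_1+t_0}e^{|Y_s|/\eta}\,ds .
\]
When $2/n\le t_0$, Lemma~\ref{L:exp} gives $\E[J_n]\le2e^4t_1$. Hence
$\sum_nn^{-3/2}J_n<\infty$ almost surely, and eventually $eJ_n/\eta\le n^3$. For
large $n$ this forces $T^t_n<t_0$ on $I$, and so
\[
  \sup_{t\in I}|T^t_n-2/n|\le3n^{-3/2}\log n .
\]
It follows that $N:=N^t_\ve$ is finite and tends to infinity as $\ve\to0$,
uniformly in $t\in I$. Since $T^t_N\le\ve<T^t_{N-1}$, we get
$\ve N=2+O(N^{-1/2}\log N)$ uniformly in $t\in I$. This is the claim. \qed

\subsection{Proof of Theorem~\ref{T2}}
\label{ss:T2}

As in \cite{DGP13}, we combine finite range dependence with a covariance
computation. Let $2\ve<t_0$ and $\xi_s:=N^s_\ve-\E[N_\ve]$.

\medskip\noindent\emph{Step 1: Finite range dependence.} Let $\bar X_t$ be $X_t$
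with the types forgotten and the metric replaced by $r_t\wedge2\ve$. The law of a
random metric measure space is determined by the law of the distances in an
i.i.d.\ sample \cite{GPW09}. By duality, the law of $\bar X_t$ given $\F_s$
therefore depends only on $t-s$ and $\bar X_s$, and it is one fixed law whenever
$t-s\ge2\ve$. So $\bar X$ is a Markov process, it is stationary from time $2\ve$
on, and $(\bar X_t)_{t\ge s+2\ve}$ is independent of $\F_s$. As $\xi_t$ is a
function of $\bar X_t$, it inherits the last two properties.

\medskip\noindent\emph{Step 2: Limit points.} For $n\ge1/\ve$ we have
$n^{3/2}|\ve-2/n|\ge\sqrt\ve\,|n-2/\ve|$. By \eqref{eq:Tn} and Lemma~\ref{L:exp},
for small $\ve$ the quantity $2e^4\exp(-\sqrt\ve\,|n-2/\ve|)$ bounds
$\PP(N_\ve>n)$ if $n\ge2/\ve$, and it bounds $\PP(N_\ve\le n)$ if
$1/\ve\le n\le2/\ve$. In particular $\PP(N_\ve<1/\ve)\le Ce^{-1/\sqrt\ve}$. Hence
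\begin{equation}\label{eq:four}
  \E[(N_\ve-2/\ve)^4]\le C\ve^{-2}.
\end{equation}
For $s_1\le\dots\le s_4$, Step~1 gives $\E[\xi_{s_1}\cdots\xi_{s_4}]=0$ unless
$s_2-s_1\le2\ve$ and $s_4-s_3\le2\ve$. With \eqref{eq:four} and H\"older's
inequality, this yields $\E[(B_\ve(t)-B_\ve(s))^4]\le C(t-s)^2$. So the family
$(B_\ve)$ is tight. By Step~1, every limit point is a continuous centred process
with stationary independent increments, hence a multiple of Brownian motion. It
remains to show that $\E[B_\ve(1)^2]\to1$.

\medskip\noindent\emph{Step 3: The variance.} By duality, $\xi_{t_0}$ and
$\xi_{t_0+\delta}$ are independent for $\delta>\ve$. Let $\delta=(1-x)\ve$ with
$0<x<1$. Given $\F_{t_0}$, the variable $N^{t_0+\delta}_\ve$ is distributed as the
number of families of radius $x\ve$ in $X_{t_0}$ that are hit by $K$ independent
points, where $K$ is an independent copy of $N_\delta$. If there are $L$ such
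families, then by Proposition~\ref{P:King}.1 each is missed with probability
$(L-1)/(L+K-1)$. Therefore
\[
  \Cov(\xi_{t_0},\xi_{t_0+\delta})=\Cov\big(N_\ve,h(N_{x\ve},K)\big),
  \qquad h(L,K):=\frac{LK}{L+K-1}.
\]
Near $(L,K)=(2/(x\ve),2/\delta)$ we have $\partial_Lh\to x^2$ and
$\partial_Kh\to(1-x)^2$, and at this point $h=2/\ve+O(1)$. By
Proposition~\ref{P:King}.2,
\[
  \sqrt\ve\,\big(N_\ve-2/\ve,\ h(N_{x\ve},K)-2/\ve\big)\Rightarrow
  \big(Z_1,\ x^2Z_x+(1-x)^2Z'_{1-x}\big),
\]
where $Z'$ is an independent copy of $Z$. Both partial derivatives of $h$ lie in
$[0,1]$ on $[1,\infty)^2$, so \eqref{eq:four} gives convergence of the
covariances:
\[
  \ve\,\Cov(\xi_{t_0},\xi_{t_0+(1-x)\ve})\to x^2\,\Cov(Z_1,Z_x)=\tfrac23x^3 .
\]
The left side is bounded uniformly in $x$, again by \eqref{eq:four}. Thus
\[
  \E[B_\ve(1)^2]=6\int_0^\ve(1-\delta)\,\Cov(\xi_{t_0},\xi_{t_0+\delta})\,d\delta
  \to6\int_0^1\tfrac23x^3\,dx=1 . \tag*{\qed}
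\]

\begin{remark}[The constant]\label{R:const}
  In \cite{DGP13}, $\Cov(N^0_\ve,N^\delta_\ve)$ is replaced by
  $\Cov(N^0_{\ve-\delta},N^\delta_\ve)$, on the ground that
  $N^0_{\ve-\delta}-N^0_\ve$ is independent of $N^\delta_\ve$. However, this
  difference and $N^\delta_\ve$ both depend on $N^0_{\ve-\delta}$. The replacement
  turns $\frac23x^3$ into $\frac23x$ and so doubles the variance. With the
  constant $\sqrt{3/2}$, the limit has variance $t/2$ at time $t$.
\end{remark}

\section{Preparation: polynomials with a fast restoring drift}
\label{S:prep}

\subsection{A bound on the quadratic variation}

Let $\Phi=\langle\mu^{\otimes n},\phi\rangle$ with $\phi$ admissible. Then
$\Phi^2$ is the polynomial obtained from two independent samples of size $n$. By
\eqref{eq:M} and It\^o's formula, $d[M^\Phi]_t=\Gamma\Phi(X_t)\,dt$ with
$\Gamma\Phi:=\Omega(\Phi^2)-2\Phi\,\Omega\Phi$. All terms in \eqref{eq:gen} obey
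the product rule, except for resampling between the two samples. Hence
\begin{equation}\label{eq:Gamma}
  \Gamma\Phi=\sum_{k,l=1}^n\big(\langle\mu,\rho_k\rho_l\rangle-\Phi^2\big),
\end{equation}
where $\rho_k(u,a)$ is the mean of $\phi$ when the $k$th individual is held fixed
at $(u,a)$.

\begin{lemma}[Size of the noise]\label{L:noise}
  Let $n\ge2$ and $\lambda\ge1$. If $\phi$ is admissible and
  $0\le\phi\le e^{-\lambda\Delta_n}$, then
  $\E[(\lambda^{2n-2}\,\Gamma\Phi(X_t))^2]\le C$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
  The term $\langle\mu,\rho_k\rho_l\rangle$ is a mean over two samples with one
  common individual. Their union has $m:=2n-1$ members, and its diameter is at
  most the sum of their diameters. So $0\le\Gamma\Phi\le n^2\Psi_{m,\lambda}$.

  Next, $\Psi_{m,\lambda}^2$ is the mean of $e^{-\lambda(\Delta+\Delta')}$, where
  $\Delta$ and $\Delta'$ are the diameters of two independent samples of size $m$.
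  By duality, $\Delta+\Delta'\ge\sigma\wedge t$, where $\sigma$ is the time the
  coalescent takes to go from $2m$ blocks to two. Therefore
  \[
    \E[\Psi_{m,\lambda}(X_t)^2]\le e^{-\lambda t_0}
    +\prod_{k=3}^{2m}\frac{\binom k2}{\binom k2+\lambda}
    \le C\lambda^{-(2m-2)}=C\lambda^{-2(2n-2)}. \qedhere
  \]
\end{proof}

\subsection{The drift determines the limit}

\begin{lemma}[Mean reversion]\label{L:key}
  Let $n\ge2$. For $\lambda\ge1$, let
  $\Phi_\lambda=\langle\mu^{\otimes n},\phi_\lambda\rangle$, where $\phi_\lambda$
  is admissible, is nonincreasing in $\lambda$, and satisfies
  $0\le\phi_\lambda\le e^{-\lambda\Delta_n}$. Suppose that
  \[
    \Omega\Phi_\lambda=-\gamma_\lambda\Phi_\lambda+G_\lambda,\qquad
    \gamma_\lambda/\lambda\to c>0,\qquad \lambda^{n-2}G_\lambda\uto g,
  \]
  with constants $\gamma_\lambda>0$. Then $\lambda^{n-1}\Phi_\lambda\uto g/c$.
\end{lemma}

\begin{proof}
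  Write $\gamma=\gamma_\lambda$. Solving the linear equation \eqref{eq:M} from
  time $t_0$ gives
  \[
    \lambda^{n-1}\Phi_\lambda(X_t)
    =\lambda^{n-1}e^{-\gamma(t-t_0)}\Phi_\lambda(X_{t_0})
    +\lambda\int_{t_0}^te^{-\gamma(t-s)}\lambda^{n-2}G_\lambda(X_s)\,ds+R_t,
  \]
  where $R_{t_0}=0$ and $dR_t=-\gamma R_t\,dt+\lambda^{n-1}dM^{\Phi_\lambda}_t$.
  Almost surely and uniformly on $I$, the first term tends to $0$ and the second
  to $g/c$.

  Put $Q_t:=\lambda^{2n-2}\,\Gamma\Phi_\lambda(X_t)$. By It\^o's formula, $R_t^4$
  has drift
  \[
    6R_t^2Q_t-4\gamma R_t^4\le\frac{9Q_t^2}{4\gamma}.
  \]
  Stop at time $t_1$ or when $|R|$ reaches a level $\eta>0$, whichever comes
  first, and take expectations. By Lemma~\ref{L:noise}, for large $\lambda$,
  \[
    \eta^4\,\PP\Big(\sup_{t_0\le t\le t_1}|R_t|\ge\eta\Big)
    \le\frac9{4\gamma}\int_{t_0}^{t_1}\E[Q_s^2]\,ds\le\frac C\lambda .
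  \]
  This is summable along $\lambda=j^2$, so the Borel--Cantelli lemma proves the
  claim along the squares. It extends to all $\lambda$ because $\Phi_\lambda$ is
  monotone in $\lambda$ and $(j+1)^2/j^2\to1$.
\end{proof}

\section{Proof of Theorems~\ref{T3} and~\ref{T4} and of Corollary~\ref{C}}
\label{S:sizes}

\subsection{Proof of Theorem~\ref{T3}}

Growth multiplies $e^{-\lambda\Delta_n}$ by $-\lambda$, resampling leaves $n-1$
independent individuals, and mutation has no effect. So
\begin{equation}\label{eq:rec}
  \Omega\Psi_{n,\lambda}=-\Big(\lambda+\binom n2\Big)\Psi_{n,\lambda}
  +\binom n2\Psi_{n-1,\lambda}.
\end{equation}
Starting from $\Psi_{1,\lambda}=1$, Lemma~\ref{L:key} gives the claim by induction
on $n$. \qed

\subsection{Proof of Corollary~\ref{C}}
\label{ss:C}

Fix a path for which Theorems~\ref{T1} and~\ref{T3} hold. It suffices to prove
convergence along arbitrary sequences $s_j\in I$ and $\ve_j\to0$. Let $n\ge2$, and
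let $m_j$ be $\ve_j^{1-n}$ times the law of $\Delta_n/\ve_j$ under
$\mu_{s_j}^{\otimes n}$. Its Laplace transform at $z>0$ is
\[
  \ve_j^{1-n}\Psi_{n,z/\ve_j}(X_{s_j})\to c_nz^{1-n}.
\]
The continuity theorem for Laplace transforms \cite[XIII.1, Theorem~2a]{Fel71}
gives $m_j[0,1]\to c_n/(n-1)!=n!/2^{n-1}$. By ultrametricity,
$m_j[0,1]=\ve_j^{1-n}\sum_iF^{s_j}_i(\ve_j)^n$. This proves the first assertion,
which is trivial for $n=1$.

Together with Theorem~\ref{T1}, it shows that the empirical distribution of the
numbers $F_i^{s_j}(\ve_j)/\ve_j$ has $n$th moment tending to $n!/2^n$. These
moments determine the exponential law with rate $2$. Its distribution function is
continuous, so the distribution functions converge uniformly. Since
$\ve_jN^{s_j}_{\ve_j}/2\to1$, the second assertion follows. \qed

\subsection{Proof of Theorem~\ref{T4}}
\label{ss:T4}

Write $\Psi:=\Psi_{2,\lambda}$ and $M:=M^\Psi$. By \eqref{eq:rec} we have
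$\Omega\Psi=1-(\lambda+1)\Psi$, so
\[
  W_\lambda(t)=\lambda(M_{t_0+t}-M_{t_0})
  -\lambda\big(\Psi(X_{t_0+t})-\Psi(X_{t_0})\big).
\]
The last term tends to $0$ locally uniformly, by Theorem~\ref{T3}. By
\eqref{eq:Gamma}, $\Gamma\Psi=4(\Lambda_\lambda-\Psi^2)$ with
$\Lambda_\lambda:=\langle\mu^{\otimes3},e^{-\lambda(r_{12}+r_{23})}\rangle$. Since
\[
  \Omega\Lambda_\lambda=-(2\lambda+3)\Lambda_\lambda
  +2\Psi_{2,\lambda}+\Psi_{2,2\lambda},
\]
Lemma~\ref{L:key} applies with $n=3$, $c=2$ and $g=5/2$. Thus
$\lambda^2\Lambda_\lambda\uto5/4$, and $\lambda^2\,\Gamma\Psi\uto1$. The continuous
martingales $\lambda(M_{t_0+t}-M_{t_0})$ therefore have quadratic variation
tending to $t$. By the martingale central limit theorem
\cite[Theorem~7.1.4]{EK86}, they converge to standard Brownian motion. \qed

\section{Proof of Theorems~\ref{T5} and~\ref{T6}}
\label{S:marks}

\subsection{Proof of Theorem~\ref{T5}}

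An atom of mass $p>0$ in $\nu_t$ or $\mu_t$ would give
$\Psi_{2,\lambda}(X_t)\ge p^2$ for all $\lambda$. Theorem~\ref{T3} excludes this
for all $t>0$ simultaneously. \qed

\subsection{Proof of Theorem~\ref{T6}}

We measure the disagreement between the types of close relatives by
\[
  D_\lambda:=\langle\mu^{\otimes2},\,d_A(a_1,a_2)\,e^{-\lambda r_{12}}\rangle .
\]
It is not enough that close pairs usually agree in type, as \cite{KL15} shows.
The following criterion also takes the number of families into account.

\begin{lemma}[Covering criterion for a mark function]\label{L:mark}
  Suppose that $(U,r,\mu)$ has $N(\ve)<\infty$ families of radius $\ve$, and that
  $N(\ve)D_{1/\ve}\to0$ as $\ve\to0$. Then it admits a mark function.
\end{lemma}

\begin{proof}
  Let $V_i$ be the families of radius $\ve$ and $F_i$ their masses. Put
  \[
    \delta_i:=\int_{(V_i\times A)^2}d_A(a_1,a_2)\,d\mu^{\otimes2}.
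  \]
  Then $\delta_i\le F_i^2$ and $\sum_i\delta_i\le eD_{1/\ve}$. Averaging
  $\int_{V_i\times A}d_A(a,b)\,\mu(du,da)$ over $b$, drawn from the type
  distribution of $V_i$, gives $\delta_i/F_i\le\sqrt{\delta_i}$. Choose $b_i\in A$
  at which this integral is at most its average, and set $\kappa_\ve:=b_i$ on
  $V_i$. By the Cauchy--Schwarz inequality,
  \[
    \int d_A(a,\kappa_\ve(u))\,\mu(du,da)\le\sum_i\sqrt{\delta_i}
    \le\big(e\,N(\ve)D_{1/\ve}\big)^{1/2}\to0 .
  \]
  So along some sequence $\ve_j\to0$ we have $\kappa_{\ve_j}(u)\to a$ for
  $\mu$-almost all $(u,a)$. Let $\kappa:=\lim_j\kappa_{\ve_j}$ on the Borel set
  where this limit exists, and let $\kappa$ be constant elsewhere.
\end{proof}

Resampling makes the two types equal, so \eqref{eq:gen} gives
\[
  \Omega D_\lambda=-(\lambda+1)D_\lambda+G_\lambda,\qquad
  |G_\lambda|\le2\vartheta\,\Psi_{2,\lambda},
\]
where $G_\lambda$ is the mutation term. Theorem~\ref{T3} gives $G_\lambda\uto0$,
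and Lemma~\ref{L:key} gives $\lambda D_\lambda\uto0$. With Theorem~\ref{T1} we
conclude that, almost surely, for all $t>0$,
\[
  N^t_\ve\,D_{1/\ve}(X_t)=(\ve N^t_\ve)\cdot\ve^{-1}D_{1/\ve}(X_t)\to0 .
\]
Lemma~\ref{L:mark} now proves Theorem~\ref{T6}. \qed

\end{document}
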